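\documentclass[a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\h}{{\mathcal H}^{n-1}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\renewcommand{\div}{\operatorname{div}}

\title[Detached cracks in brittle fracture]
{Detached cracks in the quasi-static growth\\ of brittle fractures:\\
a minimal size in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Francfort--Marigo model for scalar displacements in any
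dimension $n\ge2$, with no restriction on the shape of the cracks. We
prove that a connected component of the crack which is separated from
the boundary and from the earlier cracks can appear only through a jump
in time. The area created at this jump has an explicit lower bound,
which does not depend on the cracks already present, however close or
irregular they are. It follows that the number of such components, away
from the Dirichlet boundary, is bounded in terms of the data. The proof
rests on a quantitative form of Earnshaw's theorem. It also shows that,
in every dimension, the singular set of a global Mumford--Shah minimizer
has no bounded component.
\end{abstract}
\maketitle

\section{INTRODUCTION}

In the model of Francfort and Marigo \cite{FM}, which builds on the
energy balance of Griffith \cite{Gri}, a crack is selected at each time
by minimizing the sum of a bulk and a surface energy among all sets that
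contain the earlier cracks. The first existence theorem for this
evolution is due to Dal Maso and Toader \cite{DT}. It concerns
anti-plane shear in the plane, and it assumes an {\it a priori bound on
the number of connected components\/} of the cracks. The same assumption
was used by Chambolle \cite{Cha} in plane elasticity. Francfort and
Larsen \cite{FL} then proved existence in every dimension without it
(see also \cite{DFT}), but their cracks are just rectifiable sets.

This leaves open whether the assumption of \cite{DT} describes a real
property of the model. The stress is unbounded near the front of a
crack, and the energy is invariant under a change of scale. One may
therefore suspect that minimization surrounds a front with a cloud of
{\it detached microcracks\/} of all sizes. The density estimates of
\cite{DCL} and \cite{BG} do not rule this out. The results on crack
initiation of Chambolle, Giacomini, and Ponsiglione \cite{CGP} exclude
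small cracks in the plane where the singularities of the stress are
weaker than those at a crack tip, but not near a tip.

The static form of this question was for thirty years the obstacle to
the Mumford--Shah conjecture, which Bonnet \cite{Bon} had treated for
isolated components (see \cite{Dav}). The conjecture was proved in 2026
by Deangelis \cite{Dea} and in \cite{OAI}; see also \cite{DDF}. In
particular, planar minimizers have locally finitely many components. In
plane elasticity the connected case has been settled by Labourie,
Lemenant, and Nahon \cite{LLN}. All these results are two-dimensional,
and none of them allows for a pre-existing crack. For $n\ge3$ we know of
no result that excludes small components, even for a single minimization
in an uncracked body.

In this paper we exclude them {\it in every dimension\/}, {\it along
the whole evolution\/}, and {\it in the presence of arbitrary earlier
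cracks\/}.

Let $\Om\subset\R^n$, $n\ge2$, be a bounded connected open set with
Lipschitz boundary. Let $\partial_D\Om$ be a non-empty relatively open
subset of $\partial\Om$; the rest of the boundary is traction free. A
{\it crack\/} is a countably rectifiable Borel set
$\Gamma\subset\overline\Om$ with $\h(\Gamma)<\infty$. Inclusions
between cracks are understood up to $\h$-negligible sets. For a bounded
boundary displacement $g\in H^1(\Om)$, the bulk energy is
\begin{equation}\label{W}
W(g,\Gamma):=\min\Big\{\int_\Om|\nabla u|^2dx:\ u\in SBV(\Om),\
J_u\subset\Gamma,\ u=g\hbox{ on }\partial_D\Om\setminus\Gamma\Big\}\,,
\end{equation}
and the total energy is $\E(g,\Gamma):=W(g,\Gamma)+\h(\Gamma)$.

Let $g\in AC([0,1];H^1(\Om))$, with $\|g(t)\|_\infty\le M$ for every
$t$. A {\it quasi-static evolution\/} is a family of cracks
$\Gamma(t)$, $0\le t\le1$, such that
\begin{itemize}
\item[(a)] $\Gamma(s)\subset\Gamma(t)$ for $s\le t$,
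\item[(b)] $\E(g(t),\Gamma(t))\le\E(g(t),\Gamma)$ for every crack
$\Gamma\supset\Gamma(t)$,
\item[(c)] $\displaystyle\E(g(t),\Gamma(t))=\E(g(0),\Gamma(0))
+2\int_0^t\!\!\int_\Om\nabla u(s)\cdot\nabla\dot g(s)\,dx\,ds$,
\end{itemize}
where $u(s)$ solves (\ref{W}) for $g(s)$ and $\Gamma(s)$. These are the
evolutions constructed in \cite{FL}. By (c),
$$
\h(\Gamma(1))\le\Lambda:=\E(g(0),\Gamma(0))
+2\max_t\|\nabla g(t)\|_{L^2}\int_0^1\|\nabla\dot g\|_{L^2}\,dt\,.
$$

To speak of components we use the compact set $K(t)$, defined as the
support of the restriction of $\h$ to $\Gamma(t)$. We also set
$\Gamma^-(t):=\bigcup_{s<t}\Gamma(s)$ and
$\Gamma^+(t):=\bigcap_{s>t}\Gamma(s)$, with $s$ rational, and with
$\Gamma^-(0):=\Gamma(0)$ and $\Gamma^+(1):=\Gamma(1)$. Finally, for
$0<d\le D$ we define
\begin{equation}\label{gamma}
\gamma(d,D,M):=c_n\,D^{n-1}\Big(\frac dD\Big)^{2n+2}
\Big(1+\frac{M^2}D\Big)^{-2},
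\end{equation}
where $c_n>0$ is a constant, depending only on $n$, which is fixed in
Section~\ref{earnshaw}. Our main result is the following.

\begin{theorem}\label{main}
Let $\Gamma(t)$ be any quasi-static evolution, let $D:=\diam\Om$, and
let $0<d\le D$.
\begin{itemize}
\item[(i)] Let $0\le s<t\le1$, and let $C$ be a connected component of
$K(t)$ which does not meet $K(s)\cup\partial\Om$ and satisfies
$\dist(C,\partial_D\Om)\ge d$. Then there is a time $\tau\in[s,t]$ such
that
$$
\h\big(C\cap\Gamma^+(\tau)\setminus\Gamma^-(\tau)\big)\ge\gamma(d,D,M)\,.
$$
\item[(ii)] For every $t$, the set $K(t)$ has at most
$\Lambda/\gamma(d,D,M)$ connected components which do not meet
$K(0)\cup\partial\Om$ and have distance at least $d$ from
$\partial_D\Om$.
\end{itemize}
\end{theorem}

Thus the creation of a detached crack always produces a {\it jump of
the surface energy\/}, and this jump has a minimal size. The bound is
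unaffected by the distance of $C$ from the other cracks or from the free
boundary. Statement (ii) is the hypothesis of \cite{DT}, for the
detached components, obtained as a conclusion. It holds also for the time
discretization, uniformly in the time step (Corollary~\ref{discrete}).
In the central part of a slender bar no detached crack can form at all
(Corollary~\ref{bar}).

The heart of the proof is a static estimate, Theorem~\ref{static}. Let
$P$ be an isolated piece of a minimizing crack. We freeze the jump of
the displacement across $P$, regard it as a layer of dipoles, and
translate it. Its area and its own energy do not change, and its
interaction with the rest of the body is a harmonic function of the
translation. So $P$ cannot be in strictly stable equilibrium. This is
the classical argument of Earnshaw \cite{Ear}, extended to polarizable
bodies in \cite{Bra}.

That argument alone gives no estimate, because the Dirichlet boundary
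has a stabilizing effect, and because the admissible translations may be
arbitrarily small. We obtain a definite instability by multiplying the
jump by an affine function while translating it. The coupling between
these two variations turns out to be fixed by the stationarity of $P$
under dilations. It is at least proportional to the area of $P$, since
it does not pay to remove $P$. The effect of the Dirichlet boundary is
instead quadratic in the area, and the lower bound follows. No regularity
theory and no blow-up are used, which is why the earlier cracks can be
arbitrary.

The energy identity behind this argument is proved in
Section~\ref{field}, and the static estimate in Section~\ref{earnshaw}.
To treat the evolution we must also show that a detached crack cannot
grow continuously from area zero. This is done in Sections~\ref{small}
and~\ref{evolution}.

In Section~\ref{MS} we apply the same method to the homogeneous
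Mumford--Shah functional in $\R^n$. We prove that only finitely many
components of the singular set of a bounded local minimizer are contained
in a given compact set, and that {\it every component of the singular set
of a global minimizer is unbounded\/}. For $n=2$ these two facts follow
from the solution of the conjecture in \cite{Dea}, \cite{OAI}. In that
case we claim no priority for them, nor for the idea of moving an
isolated piece rigidly.

Our results have two limitations. We do not count the components that
reach the boundary or the initial crack, so we do not prove that all
components are locally finite in number. Moreover, the method is
confined to the scalar model: in linearized elasticity the interaction
is only biharmonic, and the corresponding question remains open.

\section{NOTATION AND PRELIMINARIES}

We refer to \cite{AFP} for the space $SBV$. For $u\in SBV_{loc}$ we
write $Du=\nabla u\,dx+D^ju$. Thus $\nabla u$ always denotes the
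absolutely continuous part of the derivative, and $D^ju$ is the jump
part, concentrated on the jump set $J_u$. We write $u\in SBV^2$ if, in
addition, $\nabla u\in L^2$ and $\h(J_u)<\infty$. The norm and the
scalar product of $L^2$ are denoted by $\|\cdot\|$ and
$(\cdot|\cdot)$. The ball of centre $x$ and radius $r$ is $B_r(x)$, we
put $B_r:=B_r(0)$, and $\sigma_n:=\h(\partial B_1)$.

By truncation and by the compactness theorem in $SBV$, problem
(\ref{W}) has a solution with $\|u\|_\infty\le\|g\|_\infty$. We always
choose such a solution. Its gradient is unique, and
$\nabla u=\Pi_\Gamma\nabla g$. Here $\Pi_\Gamma$ is the orthogonal
projection of $L^2(\Om;\R^n)$ onto the orthogonal complement of the
gradients of the functions admissible in (\ref{W}) with datum zero.
Hence $W(g,\Gamma)=\|\Pi_\Gamma\nabla g\|^2$ is locally Lipschitz in
$g$, uniformly in $\Gamma$, and
\begin{gather}
W(g,\Gamma')-W(g,\Gamma)=\|\Pi_{\Gamma'}\nabla g-\Pi_\Gamma\nabla g\|^2
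\qquad\hbox{if }\Gamma'\subset\Gamma\,,\label{pyth}\\
W(g(t),\Gamma)-W(g(s),\Gamma)=
2\int_s^t(\Pi_\Gamma\nabla g(\rho)|\nabla\dot g(\rho))\,d\rho\,.
\label{power}
\end{gather}

If $(\Gamma_k)$ is a decreasing sequence of cracks with intersection
$\Gamma$, then
\begin{equation}\label{decr}
W(g,\Gamma)\le\liminf_k W(g,\Gamma_k)\,.
\end{equation}
Indeed, a subsequence of the solutions converges in the sense of the
$SBV$ compactness theorem, and the limit is admissible for every
$\Gamma_k$, hence for $\Gamma$.

We shall use the following fact from general topology. A compact
connected component $C$ of a closed set $K\subset\R^n$ is the
intersection of a decreasing sequence of compact sets $P_k\subset K$
which are relatively open in $K$. Every neighbourhood of $C$ contains
$P_k$ for $k$ large enough.

\section{THE FIELD OF AN ISOLATED PIECE}\label{field}

In this section we compute the change in the bulk energy when the jump
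across an isolated piece of a crack is replaced by another one. We fix
the following objects:
\begin{itemize}
\item an open set $U\subset\R^n$ and a field $b\in L^2_{loc}(U;\R^n)$
with $\div b=0$ in $U$;
\item a compact set $P$ and an open set $O$ with
$P\subset O\subset\subset U$;
\item a bounded function $u\in SBV^2(O)$ with $\nabla u=b$ in $O$ and
$J_u\subset P$;
\item a Lipschitz function $\chi$ with compact support in $U$ and
$\chi=1$ on $O$.
\end{itemize}

Let $\M$ be the space of the measures $D^j\psi$, where
$\psi\in SBV^2(\R^n)$ is bounded and has compact support in $O$. It is
stable under multiplication by smooth functions. It contains $m:=D^ju$,
as one sees by multiplying $u$ by a cut-off function equal to $1$ near
$P$.

Let $\Phi$ be the fundamental solution, $\Delta\Phi=\delta_0$. For
$\mu\in\M$ we introduce the double layer potential
\begin{equation}\label{layer}
v_\mu(x):=\int\nabla\Phi(x-y)\cdot d\mu(y)\,.
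\end{equation}
It is harmonic outside the support of $\mu$. We set
$$
Q(\mu,\mu'):=\int_{\R^n}\nabla v_\mu\cdot\nabla v_{\mu'}\,dx\,,\qquad
Q(\mu):=Q(\mu,\mu)\,,
$$
which is justified by the next lemma.

\begin{lemma}\label{potential}
Let $\mu\in\M$. Then $v_\mu\in SBV_{loc}(\R^n)\cap L^2_{loc}(\R^n)$,
$D^jv_\mu=\mu$, and $\nabla v_\mu$ is a divergence-free field in
$L^2(\R^n;\R^n)$. If $z\in SBV_{loc}(\R^n)$ satisfies $D^jz=\mu$ and
$\nabla z\in L^2$, then
\begin{equation}\label{orth}
(\nabla v_{\mu'}|\nabla z)=Q(\mu',\mu)\qquad\forall\,\mu'\in\M\,.
\end{equation}
In particular $Q(\mu)\le\|\nabla z\|^2$.
\end{lemma}

\begin{proof}
Let $\mu=D^j\psi$. As $\psi$ has compact support,
$\psi=\nabla\Phi*D\psi=k+v_\mu$, where $k:=\nabla\Phi*\nabla\psi$. Since
$\nabla\psi\in L^2$ has compact support, we have $k\in H^1_{loc}$,
$\nabla k\in L^2$, and $\Delta k=\div(\nabla\psi)$. This gives the first
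assertions. The function $z-v_\mu$ belongs to $W^{1,1}_{loc}$ and has
its gradient in $L^2$. This gradient is therefore orthogonal to every
divergence-free field in $L^2$, which proves (\ref{orth}).
\end{proof}

We write $v:=v_m$, and we define the {\it external field\/}
$$
f:=b-\nabla v\,.
$$
It is divergence free in $U$. In $O$ it is the gradient of $u-v$, which
has no jump. Hence $u-v$ is harmonic in $O$, and so
\begin{equation}\label{harm}
f\in C^\infty(O;\R^n)\,,\qquad\Delta f=0\quad\hbox{in }O\,.
\end{equation}
Nothing is assumed on the behaviour of $f$ near $\partial O$. For
$\mu\in\M$ we put
$$
\langle f,\mu\rangle:=\int f\cdot d\mu\,,\qquad
\F(\mu):=Q(\mu)-2\langle f,\mu\rangle\,.
$$

\begin{lemma}\label{identity}
Let $\mu\in\M$ and $\delta:=v_\mu-v$. Then
\begin{equation}\label{id}
\int_U\big(|b+\nabla(\chi\delta)|^2-|b|^2\big)\,dx
=\F(\mu)-\F(m)+\int_U|\nabla\chi|^2\delta^2\,dx\,.
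\end{equation}
\end{lemma}

\begin{proof}
The functions $\chi\delta$ and $\chi^2\delta$ have jump part $\mu-m$.
Write $\chi\delta=\psi+k$, where $\psi\in SBV^2$ has compact support in
$O$ and $D^j\psi=\mu-m$, while $k\in H^1$ has compact support in $U$.
Since $\div f=0$, we have $(f|\nabla k)=0$. By (\ref{harm}) we have also
$\int f\cdot dD\psi=0$. Therefore
$$
(f|\nabla(\chi\delta))=-\langle f,\mu-m\rangle\,.
$$
By (\ref{orth}) we have $(\nabla v|\nabla(\chi\delta))=Q(m,\mu-m)$, and
$$
\|\nabla(\chi\delta)\|^2=(\nabla\delta|\nabla(\chi^2\delta))
+\|\delta\,\nabla\chi\|^2=Q(\mu-m)+\|\delta\,\nabla\chi\|^2\,.
$$
Since $b=f+\nabla v$ and $2Q(m,\mu-m)+Q(\mu-m)=Q(\mu)-Q(m)$, we obtain
(\ref{id}).
\end{proof}

\section{AN EARNSHAW THEOREM FOR CRACKS}\label{earnshaw}

In this section we prove the lower bound for a single minimization.

\begin{theorem}\label{static}
Let $g\in H^1(\Om)$ with $\|g\|_\infty\le M$, let $\Gamma_0$ be a crack,
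and let $\Gamma$ minimize $\E(g,\cdot)$ among the cracks which contain
$\Gamma_0$. Let $P\subset\Om$ be a compact set such that
$$
\h(\Gamma_0\cap P)=0\,,\qquad\h(\Gamma\cap P)>0\,,\qquad
\h(\Gamma\cap O\setminus P)=0
$$
for some open set $O\supset P$. If $0<d\le\dist(P,\partial_D\Om)$ and
$D\ge\max\{d,\diam P\}$, then
$$
\h(\Gamma\cap P)\ge\gamma(d,D,M)\,.
$$
\end{theorem}

The proof requires two lemmas. In both of them we use the setting of
Section~\ref{field}, and we assume that $0\in P$. We fix a Borel set
$S$ with $J_u\subset S\subset P$ and $A:=\h(S)<\infty$. Let $m_i:=y_i\,m$
be the product of $m$ and the $i$-th coordinate function, let
$v_i:=v_{m_i}$, and let
\begin{gather*}
E:=Q(m)\,,\qquad Z:=\sum_{i=1}^n\langle\partial_if,m_i\rangle\,,\\
\e_0:=\int|\nabla\chi|^2v^2dx\,,\quad
\e_1:=\int|\nabla\chi|^2|\nabla v|^2dx\,,\quad
\e_2:=\sum_{i=1}^n\int|\nabla\chi|^2v_i^2\,dx\,.
\end{gather*}

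\begin{lemma}\label{three}
Assume that
\begin{equation}\label{min}
\F(m)+A\le\F(\mu)+\h(S')+\int|\nabla\chi|^2(v_\mu-v)^2dx
\end{equation}
whenever $\mu\in\M$ is concentrated on $S'$, and $S'$ is either empty or
of the form $\lambda S+a$, with $(\lambda,a)$ close to $(1,0)$. Then
\begin{gather}
A\le E+\e_0\,,\label{removal}\\
2Z=(n-1)A-nE\,,\label{dilation}\\
Z^2\le2\e_1\Big(\sum_{i=1}^nQ(m_i)+2\e_2\Big)\,.\label{second}
\end{gather}
\end{lemma}

\begin{proof}
We make four choices of $\mu$. In each of them the last term of
(\ref{min}) involves the potentials only at a positive distance from the
supports of the measures, where they depend smoothly on the parameters.

{\it Change of the jump.} Take $\mu=(1+t\vartheta)m$ and $S'=S$, with
$\vartheta$ smooth. Differentiating at $t=0$ we get
\begin{equation}\label{euler}
Q(m,\vartheta m)=\langle f,\vartheta m\rangle\,.
\end{equation}
For $\vartheta=1$ this gives $\langle f,m\rangle=E$ and $\F(m)=-E$.

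{\it Removal.} The choice $\mu=0$, $S'=\emptyset$ gives
(\ref{removal}).

{\it Dilation.} Let $m=D^j\psi$. For $\lambda$ close to $1$, take for
$\mu$ the jump part of $\psi(\cdot/\lambda)$, and take $S'=\lambda S$.
Then $\mu$ is $\lambda^{n-1}$ times the image of $m$ under
$y\mapsto\lambda y$, and $v_\mu=v(\cdot/\lambda)$. The right hand side
of (\ref{min}) equals
$$
\lambda^{n-2}E-2\lambda^{n-1}\!\int f(\lambda y)\cdot dm(y)
+\lambda^{n-1}A+O\big((\lambda-1)^2\big)\,.
$$
It is minimal at $\lambda=1$, where its derivative is
$(n-2)E-2(n-1)E-2Z+(n-1)A$. This proves (\ref{dilation}).

{\it Translation with a change of the jump.} Fix $i$. For small $s$ and
$t$, let $\mu$ be the translate of $m+tm_i$ by $se_i$, and let
$S'=S+se_i$. Then $\h(S')=A$. With $\rho:=|s|+|t|$ we have
\begin{align*}
Q(\mu)&=E+2t\,Q(m,m_i)+t^2Q(m_i)\,,\\
\langle f,\mu\rangle&=E+t\langle f,m_i\rangle
+s\langle\partial_if,m\rangle+st\langle\partial_if,m_i\rangle
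+\tfrac12s^2\langle\partial_i^2f,m\rangle+O(\rho^3)\,,\\
v_\mu-v&=t\,v_i-s\,\partial_iv+O(\rho^2)
\qquad\hbox{on the support of }\nabla\chi\,.
\end{align*}
We insert these expansions in (\ref{min}). The terms of first order must
vanish, and those of second order must be non-negative. Thus, for all
$s,t\in\R$,
$$
t^2Q(m_i)-2st\langle\partial_if,m_i\rangle
-s^2\langle\partial_i^2f,m\rangle
+\int|\nabla\chi|^2(t\,v_i-s\,\partial_iv)^2dx\ge0\,.
$$
We now sum over $i$. The third terms add up to
$-s^2\langle\Delta f,m\rangle$, which is zero by (\ref{harm}). Hence
$$
2st\,Z\le t^2\Big(\sum_{i=1}^nQ(m_i)+2\e_2\Big)+2s^2\e_1
\qquad\forall\,s,t\in\R\,,
$$
which is equivalent to (\ref{second}).
\end{proof}

In the rest of this section $C$ denotes constants which depend only
on~$n$.

\begin{lemma}\label{moment}
Assume that $P\subset\overline B_1$, that $|u|\le M$, and that
\begin{equation}\label{upper}
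\h(S\cap B_r(x))\le\sigma_nr^{n-1}\qquad\forall\,x\in P\,,\ r>0\,.
\end{equation}
Then $Q(m_i)\le C(E+M^2A)$ for $i=1,\dots,n$.
\end{lemma}

\begin{proof}
By (\ref{layer}) we have $|v(x)|\le CM\int_S|x-y|^{1-n}d\h(y)$. The
Cauchy--Schwarz inequality gives
$$
v(x)^2\le CM^2\int_S|x-y|^{\frac32-n}d\h(y)
\int_S|x-y|^{\frac12-n}d\h(y)\,.
$$
Inequality (\ref{upper}) holds for balls with any centre, up to the
factor $2^{n-1}$. Summing over dyadic annuli, we see that the first
integral is at most $C$ for every $x\in B_3$. The integral over $B_3$ of
the second one is at most $CA$. Therefore $\int_{B_3}v^2dx\le CM^2A$.

Let $\zeta\in C^\infty_c(B_3)$ be a fixed function equal to $1$ on
$B_2$. The jump part of $x_i\zeta v$ is $m_i$. By Lemma~\ref{potential},
$$
Q(m_i)\le\|\nabla(x_i\zeta v)\|^2\le CE+C\int_{B_3}v^2dx\,,
$$
and the conclusion follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{static}]
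If lengths are divided by $D$ and displacements by $D^{1/2}$, both
energies are divided by $D^{n-1}$. We may therefore assume that $D=1$
and $0\in P$, so that $P\subset\overline B_1$ and $d\le1$. Let $u$ solve
(\ref{W}), with $|u|\le M$. Let $S:=\Gamma\cap P$ and $A:=\h(S)>0$. We
argue by contradiction, and assume that
\begin{equation}\label{absurd}
A<c_n\,d^{2n+2}(1+M^2)^{-2}\,,
\end{equation}
where $c_n\le1$ is to be chosen.

We first prove (\ref{upper}). Let $x\in P$ and $r<d$. We replace $u$ by
$0$ in $B_r(x)\cap\Om$, and $\Gamma$ by
$(\Gamma\setminus(S\cap B_r(x)))\cup(\partial B_r(x)\cap\Om)$. The new
crack contains $\Gamma_0$, the boundary condition is unchanged, and the
bulk energy does not increase. Minimality gives (\ref{upper}). For
$r\ge d$ the inequality follows from (\ref{absurd}).

Next we verify (\ref{min}). Let $U$ be the complement in $\R^n$ of the
closure of $\partial_D\Om$. Let $b:=\nabla u$ in $\Om$ and $b:=0$
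outside $\Om$. The Euler equation of (\ref{W}), tested with functions in
$C^\infty_c(U)$, shows that $\div b=0$ in $U$. We choose $\chi$ with
$|\nabla\chi|\le4/d$, equal to $1$ where $\dist(\cdot,P)\le d/4$ and to
$0$ where $\dist(\cdot,P)\ge d/2$. After shrinking $O$, we may assume
that $O\subset\subset\Om$ and $\chi=1$ on $O$. We are then in the
setting of Section~\ref{field}.

Let $\mu$ and $S'$ be as in Lemma~\ref{three}, and set
$$
\tilde u:=u+\chi(v_\mu-v)\quad\hbox{in }\Om\,,\qquad
\tilde\Gamma:=(\Gamma\setminus P)\cup S'\,.
$$
Then $\tilde\Gamma\supset\Gamma_0$. Moreover
$D^j\tilde u=D^ju-m+\mu$, and $\tilde u=u$ near $\partial_D\Om$. Hence
$\tilde u$ is admissible for $W(g,\tilde\Gamma)$. Since $b=0$ outside
$\Om$, the integrand on the left hand side of (\ref{id}) is non-negative
there. Consequently $\int_\Om(|\nabla\tilde u|^2-|\nabla u|^2)\,dx$ is
at most the right hand side of (\ref{id}). The inequality
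$\E(g,\Gamma)\le\E(g,\tilde\Gamma)$ now gives (\ref{min}), and
Lemma~\ref{three} applies.

The total variations of $m$ and $m_i$ are at most $2MA$. The support of
$\nabla\chi$ is contained in $B_2$ and has distance at least $d/4$ from
$P$. By (\ref{layer}), on this set we have
$|v|+|v_i|\le CMA\,d^{1-n}$ and $|\nabla v|\le CMA\,d^{-n}$. Thus
\begin{equation}\label{errors}
\e_0+\e_2\le CM^2A^2d^{-2n}\,,\qquad\e_1\le CM^2A^2d^{-2n-2}\,.
\end{equation}
If $c_n$ is small enough, (\ref{absurd}) and (\ref{errors}) give
$\e_0+\e_2\le A/(4n)$. By (\ref{removal}) we then have $E\ge A/2$. Using
(\ref{dilation}), and (\ref{removal}) once more, we obtain
$$
-2Z=nE-(n-1)A\ge E-(n-1)\e_0\ge E-\frac A4\ge\frac E2\,.
$$
We combine this with (\ref{second}), (\ref{errors}), and
Lemma~\ref{moment}, and we get
$$
\frac{E^2}{16}\le Z^2\le CM^2A^2d^{-2n-2}\,(1+M^2)\,E\,.
$$
Hence $A\le2E\le C(1+M^2)^2d^{-2n-2}A^2$. Since $A>0$, this contradicts
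(\ref{absurd}) if $c_n$ is small enough.
\end{proof}

\begin{remark}{\rm
If $\diam P<d$ and $M^2\le d$, we may take $D=d$, and the theorem gives
$\h(\Gamma\cap P)\ge c_nd^{n-1}/4$. The comparison used for
(\ref{upper}) gives $\h(\Gamma\cap P)\le\sigma_nd^{n-1}$. In this range
the lower bound has therefore the largest possible order.
}\end{remark}

\section{SMALL CRACKS AT A FIXED DISTANCE FROM THE OTHERS}\label{small}

Theorem~\ref{static} requires exact minimality with respect to the whole
piece $\Gamma\cap P$. It says nothing about a piece which grows
continuously from area zero. To exclude this we shall use the fact that
the distance from the other cracks is then fixed, while the area tends
to zero.

Let $V$ be a bounded open set with smooth boundary, and let $P\subset V$
be compact. For a crack $S\subset P$ and a function
$h\in C^2(\partial V)$ we define
$$
I(S,h):=\min\Big\{\int_V|\nabla z|^2dx:\ z\in SBV(V),\ J_z\subset S,\
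z=h\hbox{ on }\partial V\Big\}\,.
$$
In this section the constants may depend on $V$. The next lemma is a
version, in any dimension, of the principle of \cite{CGP} that a small
crack in a regular field releases too little energy.

\begin{lemma}\label{release}
There is a function $\omega$, with $\omega(A)\to0$ as $A\to0$, such that
$$
I(\emptyset,h)-I(S,h)\le\omega(A)\,A\,\|h\|_{C^2}^2
$$
for every $h$ and for every crack $S\subset P$ with $\h(S)=A\le1$.
\end{lemma}

\begin{proof}
We may assume that $\|h\|_{C^2}=1$. Let $H$ be the harmonic extension of
$h$, so that $|H|\le1$ and $|\nabla H|\le C$. Let $z$ be a minimizer for
$I(S,h)$ with $|z|\le1$. Let $\psi:=z-H$, extended by zero outside $V$.
Since $(\nabla z|\nabla\psi)=0$,
$$
R:=I(\emptyset,h)-I(S,h)=\|\nabla\psi\|^2=-(\nabla H|\nabla\psi)\,.
$$
For $\lambda>0$, let $\psi_\lambda$ be the truncation of $\psi$ between
$-\lambda$ and $\lambda$, and let $N(\lambda)$ be the Lebesgue measure
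of $\{|\psi|>\lambda\}$. As $H$ is harmonic,
$$
-(\nabla H|\nabla\psi_\lambda)=\int\nabla H\cdot dD^j\psi_\lambda
\le C\lambda A\,.
$$
Hence $R\le C\lambda A+C(R\,N(\lambda))^{1/2}$, which gives
\begin{equation}\label{R}
R\le C\big(\lambda A+N(\lambda)\big)\,.
\end{equation}
Since $N(2)=0$, we have in particular $R\le CA$.

The Sobolev inequality in $BV$, applied to
$\min\{(|\psi|-\lambda/2)^+,\lambda/2\}$, now yields
$$
\lambda\,N(\lambda)^{\frac{n-1}n}\le
C\big(A\,N(\lambda/2)\big)^{1/2}+C\lambda A\,.
$$
Suppose that $N(\lambda)\le C_\lambda A^x$ for every $\lambda>0$, with
$0\le x\le1$. Then the same bound holds with the exponent
$\frac{n(1+x)}{2(n-1)}$, which is at least $x+\frac1{n-1}$. Starting
from $x=0$, after $n$ steps we obtain
$N(\lambda)\le C_\lambda A^{n/(n-1)}$. By (\ref{R}) we can take
$\omega(A):=\inf_{\lambda>0}C(\lambda+C_\lambda A^{1/(n-1)})$.
\end{proof}

During an evolution the field around $P$ changes while the crack grows.
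We therefore need the following extension, whose constant does not
depend on the number of steps.

\begin{lemma}\label{trace}
Let $\mathcal B$ be a bounded subset of $C^\infty(\partial V)$. There is
a constant $C$ with the following property. If
$\emptyset=S_0\subset S_1\subset\dots\subset S_N\subset P$ are cracks
with $\h(S_N)=A\le1$, and $h_1,\dots,h_N\in\mathcal B$, then
$$
\sum_{i=1}^N\big(I(S_{i-1},h_i)-I(S_i,h_i)\big)\le C\,\omega(A)\,A\,.
$$
\end{lemma}

\begin{proof}
As in (\ref{pyth}), the function $q_i(h):=I(S_{i-1},h)-I(S_i,h)$ is a
non-negative quadratic form in $h$. It is bounded by
$I(\emptyset,h)\le C\|h\|^2_{C^2}$.

We extend the functions of $\mathcal B$ to a bounded family of smooth
periodic functions on a cube containing $\overline V$, and we expand
them in Fourier series. This gives $h_i=\sum_kc_{ik}\varphi_k$, where the
$\varphi_k$ are fixed real trigonometric functions. The coefficients
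satisfy $|c_{ik}|\le c_k$, with $c_k$ independent of $h_i$ and
$\sum_kc_k(1+\|\varphi_k\|_{C^2}^2)<\infty$. By the triangle inequality
for $q_i^{1/2}$ and the Cauchy--Schwarz inequality,
$$
q_i(h_i)\le\Big(\sum_kc_k\Big)\sum_kc_k\,q_i(\varphi_k)\,.
$$
For each $k$ the sum over $i$ is telescopic:
$\sum_iq_i(\varphi_k)=I(\emptyset,\varphi_k)-I(S_N,\varphi_k)$. The
conclusion follows from Lemma~\ref{release}.
\end{proof}

\section{IRREVERSIBLE QUASI-STATIC EVOLUTION}\label{evolution}

In this section $\Gamma(t)$ is a quasi-static evolution and
$D:=\diam\Om$. To prove Theorem~\ref{main} we need two lemmas. The first
one says that each jump solves a minimum problem.

\begin{lemma}\label{jump}
For every $\tau\in[0,1]$, both $\Gamma(\tau)$ and $\Gamma^+(\tau)$
minimize $\E(g(\tau),\cdot)$ among the cracks which contain
$\Gamma^-(\tau)$.
\end{lemma}

\begin{proof}
Let $\Gamma\supset\Gamma^-(\tau)$. If $\tau>0$, condition (b) gives
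$\E(g(\sigma),\Gamma(\sigma))\le\E(g(\sigma),\Gamma)$ for
$\sigma<\tau$. Both sides are continuous in $\sigma$, by (c) and
(\ref{power}). Therefore $\E(g(\tau),\Gamma(\tau))\le\E(g(\tau),\Gamma)$.
For $\tau=0$ this inequality is (b). If $\tau<1$, we let $\sigma$
decrease to $\tau$, and from (\ref{decr}) and (c) we obtain
$$
\E(g(\tau),\Gamma^+(\tau))\le\lim_{\sigma\to\tau+}
\E(g(\sigma),\Gamma(\sigma))=\E(g(\tau),\Gamma(\tau))\,.
\qquad\qedhere
$$
\end{proof}

The second lemma excludes the continuous formation of a detached crack.

\begin{lemma}\label{nocont}
Let $0\le\tau<t\le1$. Let $P\subset\Om$ be a compact and relatively open
subset of $K(t)$, and assume that $\h(\Gamma^+(\tau)\cap P)=0$. Then
$\h(\Gamma(\sigma)\cap P)=0$ for some $\sigma\in(\tau,t)$.
\end{lemma}

\begin{proof}
Let $O\subset\Om$ be an open set with $O\cap K(t)=P$. Let $V$ be an open
set with smooth boundary and $P\subset V\subset\subset O$. For
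$\rho\le t$ the function $u(\rho)$ is harmonic in $O\setminus P$ and is
bounded by $M$. Its restriction to $\partial V$ therefore belongs to a
bounded subset $\mathcal B$ of $C^\infty(\partial V)$, independent of
$\rho$.

Let $A(\sigma):=\h(\Gamma(\sigma)\cap P)$. By hypothesis
$A(\sigma)\to0$ as $\sigma\to\tau+$. We fix $\sigma\in(\tau,t)$ with
$A(\sigma)\le1$, and a subdivision
$\tau=\sigma_0<\dots<\sigma_N=\sigma$. We put
$$
g_i:=g(\sigma_i)\,,\quad\Gamma_i:=\Gamma(\sigma_i)\,,\quad
S_i:=\Gamma_i\cap P\,,\quad
\widehat\Gamma_i:=\Gamma_{i-1}\cup(\Gamma_i\setminus P)\,.
$$
Thus $\widehat\Gamma_i$ is the crack obtained by suppressing the growth
in $P$ during the $i$-th step. We use (c), then (b) at time
$\sigma_{i-1}$ with the competitor $\widehat\Gamma_i$, and then
(\ref{power}). We obtain
\begin{equation}\label{step}
\E(g_i,\Gamma_i)\le\E(g_i,\widehat\Gamma_i)+r_i\,,
\end{equation}
where
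$$
r_i:=2\int_{\sigma_{i-1}}^{\sigma_i}
\big\|(\Pi_{\Gamma(\rho)}-\Pi_{\widehat\Gamma_i})\nabla g(\rho)\big\|\,
\|\nabla\dot g(\rho)\|\,d\rho\,.
$$

We claim that $\sum_ir_i\to0$ as the mesh of the subdivision tends to
zero. For $\sigma_{i-1}<\rho<\sigma_i$, both $\Gamma(\rho)$ and
$\widehat\Gamma_i$ lie between $\Gamma_{i-1}$ and $\Gamma_i$. By
(\ref{pyth}), and by (b) at time $\sigma_{i-1}$ with the competitor
$\Gamma_i$,
\begin{align*}
\big\|(\Pi_{\Gamma(\rho)}-\Pi_{\widehat\Gamma_i})\nabla g(\rho)\big\|^2
&\le4\big(W(g(\rho),\Gamma_{i-1})-W(g(\rho),\Gamma_i)\big)\\
&\le4\,\h(\Gamma_i\setminus\Gamma_{i-1})
+C\|\nabla g(\rho)-\nabla g_{i-1}\|\,.
\end{align*}
The last expression is bounded. It tends to zero with the mesh at every
continuity point $\rho$ of the monotone function
$\rho\mapsto\h(\Gamma(\rho))$. The claim follows by dominated
convergence.

Let $h_i\in\mathcal B$ be the restriction of $u(\sigma_i)$ to
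$\partial V$. The restriction of $u(\sigma_i)$ to $V$ is admissible for
$I(S_i,h_i)$. If we replace it by a minimizer for $I(S_{i-1},h_i)$, we
obtain a function admissible for $W(g_i,\widehat\Gamma_i)$. Hence
(\ref{step}) gives
\begin{align*}
\h(S_i\setminus S_{i-1})
&\le W(g_i,\widehat\Gamma_i)-W(g_i,\Gamma_i)+r_i\\
&\le I(S_{i-1},h_i)-I(S_i,h_i)+r_i\,.
\end{align*}
The set $S_0$ is negligible. We sum over $i$, apply Lemma~\ref{trace},
and let the mesh tend to zero. The result is
$$
A(\sigma)\le C\,\omega(A(\sigma))\,A(\sigma)\,,
$$
with $C$ independent of $\sigma$. This forces $A(\sigma)=0$ when
$\sigma$ is close to $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $P$ be a non-empty compact and relatively open subset of $K(t)$
which does not meet $K(s)\cup\partial\Om$. Let
$0<d'\le\dist(P,\partial_D\Om)$. Since $K(t)$ is a support, we have
$\h(\Gamma(t)\cap P)>0$, while $\h(\Gamma(s)\cap P)=0$. Let
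$$
\tau:=\inf\{\sigma\in[s,t]:\h(\Gamma(\sigma)\cap P)>0\}\,.
$$
Then $\h(\Gamma^-(\tau)\cap P)=0$.

We set $\Gamma:=\Gamma^+(\tau)$ if $\tau<t$, and $\Gamma:=\Gamma(t)$ if
$\tau=t$. In both cases $\h(\Gamma\cap P)>0$; in the first case this
follows from Lemma~\ref{nocont} and from the definition of $\tau$. Since
$\Gamma\subset\Gamma(t)$, there is an open set $O\supset P$ with
$\h(\Gamma\cap O\setminus P)=0$. By Lemma~\ref{jump} we can apply
Theorem~\ref{static} with $\Gamma_0=\Gamma^-(\tau)$. It gives
\begin{equation}\label{forP}
\h\big(P\cap\Gamma^+(\tau)\setminus\Gamma^-(\tau)\big)\ge\gamma(d',D,M)\,.
\end{equation}

Now let $C$ be as in (i). We write $C$ as the intersection of a
decreasing sequence of sets $P_k$ of this kind. Then (\ref{forP}) holds
for $P_k$, with times $\tau_k\in[s,t]$ and numbers $d_k\to d$. Since
$\h(\Gamma(1))<\infty$, the function $\rho\mapsto\h(\Gamma(\rho))$ has
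only finitely many jumps larger than $\gamma(d/2,D,M)$. Hence $\tau_k$
is constant along a subsequence. Passing to the limit in (\ref{forP}) we
obtain (i).

By (i) with $s=0$, each of the components considered in (ii) satisfies
$\h(C\cap\Gamma(1))\ge\gamma(d,D,M)$. These components are pairwise
disjoint and $\h(\Gamma(1))\le\Lambda$, so (ii) follows.
\end{proof}

We turn to the time discretization used in \cite{FM}, \cite{DT}, and
\cite{FL}. Given a step $\delta>0$ and a crack $\Gamma_0$, let
$\Gamma_i^\delta$ minimize $\E(g(i\delta),\cdot)$ among the cracks which
contain $\Gamma_{i-1}^\delta$, where $\Gamma_{-1}^\delta:=\Gamma_0$. Let
$K_i^\delta$ and $K_0$ be the supports associated with
$\Gamma_i^\delta$ and $\Gamma_0$.

\begin{corollary}\label{discrete}
Every connected component $C$ of $K_i^\delta$ which does not meet
$K_0\cup\partial\Om$ and has distance at least $d$ from
$\partial_D\Om$ satisfies $\h(C\cap\Gamma_i^\delta)\ge\gamma(d,D,M)$.
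The number of these components is bounded independently of $i$ and
$\delta$.
\end{corollary}

\begin{proof}
Let $P_k$ decrease to $C$ as above. We apply Theorem~\ref{static} at the
first step $j\le i$ for which $\h(\Gamma_j^\delta\cap P_k)>0$, and we
let $k\to\infty$. For the last assertion, we compare $\Gamma_j^\delta$
with $\Gamma_{j-1}^\delta$ at each step and use (\ref{power}). This
shows that $\h(\Gamma_i^\delta)$ is at most
$\E(g(0),\Gamma_0)+2\max_t\|\nabla g(t)\|\int_0^1\|\nabla\dot g\|\,dt$.
\end{proof}

In a long bar the lower bound exceeds the cost of cutting the bar. Note
that a bar of length $L$ breaks under a displacement of order $L^{1/2}$,
which explains the bound on $M$ in the next statement.

\begin{corollary}\label{bar}
Let $\Om=\Sigma\times(0,L)$ and $\partial_D\Om=\Sigma\times\{0,L\}$,
where $\Sigma\subset\R^{n-1}$ is a bounded Lipschitz domain. Let
$0<\theta<1/2$ and $\kappa>0$. There is a constant $L_0$, depending only
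on $\Sigma$, $\theta$, and $\kappa$, with the following property. If
$L\ge L_0$ and $M^2\le\kappa L$, then every connected component of
$K(t)$ contained in $\overline\Sigma\times[\theta L,(1-\theta)L]$ meets
$K(0)\cup\partial\Om$.
\end{corollary}

\begin{proof}
Suppose that such a component $C$ does not meet $K(0)\cup\partial\Om$.
By Theorem~\ref{main} there is a time $\tau$ such that the set
$N:=C\cap\Gamma^+(\tau)\setminus\Gamma^-(\tau)$ satisfies
$\h(N)\ge cL^{n-1}$ for $L\ge\diam\Sigma$. Here $c>0$ depends only on
$n$, $\theta$, and $\kappa$.

We remove $N$ from $\Gamma^+(\tau)$, add the two cross sections at
heights $\theta L/2$ and $(1-\theta/2)L$, and set the displacement equal
to $0$ between them. The bulk energy does not increase. By
Lemma~\ref{jump} we get $\h(N)\le2\h(\Sigma)$, which is impossible for
large $L$.
\end{proof}

\section{MINIMIZERS OF THE MUMFORD--SHAH FUNCTIONAL}\label{MS}

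We conclude with the consequences for the homogeneous Mumford--Shah
functional. Let $u\in SBV^2(\Om)$ minimize
$\int_\Om|\nabla u|^2dx+\h(J_u)$ under perturbations with compact
support in $\Om$. Let $K$ be the support in $\Om$ of the restriction of
$\h$ to $J_u$. We recall that $\h(K\setminus J_u)=0$ by \cite{DCL}.

\begin{theorem}\label{local}
Assume that $|u|\le M$. Every compact connected component $C$ of $K$
with $\dist(C,\partial\Om)\ge d$ satisfies
$\h(C)\ge\gamma(d,\diam\Om,M)$. In particular, only finitely many
components of $K$ are contained in a given compact subset of $\Om$.
\end{theorem}

\begin{proof}
Let $P$ be a non-empty compact and relatively open subset of $K$. We
repeat the proof of Theorem~\ref{static} with $U=\Om$, $\Gamma=J_u$, and
$\Gamma_0=\emptyset$. All the competitors used there agree with $u$
outside a compact subset of $\Om$, so that proof applies. It remains to
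let $P$ decrease to $C$.
\end{proof}

The blow-up limits of minimizers are the {\it global minimizers\/} of
Bonnet (see \cite{Bon} and \cite{Dav}). We recall the definition. We
consider pairs $(u,K)$, where $K\subset\R^n$ is closed,
$u\in H^1_{loc}(\R^n\setminus K)$, and the energy
$$
\int_{B\setminus K}|\nabla u|^2dx+\h(K\cap B)
$$
is finite for every ball $B$. A competitor in $B$ is a pair $(u',K')$
which agrees with $(u,K)$ outside a compact subset of $B$, and such that
any two points outside $B$ which are separated by $K$ are separated by
$K'$. The pair $(u,K)$ is a global minimizer if no competitor has
smaller energy in $B$, for any ball $B$. As usual, we assume that $K$ is
the support of the restriction of $\h$ to $K$.

\begin{theorem}\label{global}
If $(u,K)$ is a global minimizer in $\R^n$, $n\ge2$, then every
connected component of $K$ is unbounded.
\end{theorem}

\begin{proof}
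Otherwise $K$ has a non-empty compact and relatively open subset $P$. We
may assume that $0\in P$, and we have $A:=\h(P)>0$. Let $O$ be a bounded
open neighbourhood of $P$ with $\overline O\cap K=P$. Since $u$ is
harmonic near $\partial O$, we can truncate it in $O$ at a large level
without changing it near $\partial O$. This does not increase the
energy, so we may assume that $u$ is bounded in $O$. Then
$u\in SBV^2(O)$ and $J_u\subset P$, by \cite[Proposition~4.4]{AFP}. The
field $b:=\nabla u$ is divergence free in $\R^n$.

We are thus in the setting of Section~\ref{field}, with $U=\R^n$. We put
$S=P$. For large $R$ we take $\chi$ equal to $1$ on $B_R$ and to $0$
outside $B_{2R}$, with $|\nabla\chi|\le1/R$.

For $\mu$ and $S'$ as in Lemma~\ref{three}, consider the pair
$$
\big(u+\chi(v_\mu-v),\ (K\setminus P)\cup S'\big)\,.
$$
It is a competitor in $B_{3R}$. Indeed, if two disjoint closed subsets of
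$\R^n$ do not separate two points, then neither does their union (the
Phragm\'en--Brouwer property, see \cite{Wil}). Since $P$ does not
separate points outside $B_{3R}$, any two such points which are
separated by $K$ are separated by $K\setminus P$.

By minimality and Lemma~\ref{identity}, inequality (\ref{min}) holds,
and Lemma~\ref{three} applies. The quantities $E$, $Z$, and $Q(m_i)$ do
not depend on $R$, while $\e_0+\e_1+\e_2=O(R^{-n})$ by (\ref{layer}).
Letting $R\to\infty$ in (\ref{removal}) and (\ref{second}), we obtain
$A\le E$ and $Z=0$. But then (\ref{dilation}) gives
$0=(n-1)A-nE\le-A$, which is a contradiction.
\end{proof}

\end{document}
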